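\documentclass{elsarticle}
\usepackage{amssymb,amsmath,amsthm,enumitem,tikz-cd,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\wCat}{\omega\mathrm{Cat}}
\newcommand{\Str}{\mathrm{Str}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\sCat}{\mathrm{sCat}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Gpd}{\mathrm{Gpd}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Bub}{\mathbb{B}}
\newcommand{\Etwo}{\mathbb{E}_2}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Ob}{Ob}

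\begin{document}

\begin{frontmatter}

\title{Invertible generators and the conservativity of strictification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide Henry's conjecture that the strictification functor, from
$(\infty,m)$-categories to strict $\omega$-categories, detects equivalences. We
describe this functor through computads with invertible generators, and refute
the conjecture for every $m\ge 2$ with a computad that has four generators, two
of them invertible. We then associate to every knot a weak $3$-category that
remembers the knot group, and show that all of these have the same
strictification. Finally, we prove the conjecture for $m=1$, and in every
dimension for the $(\infty,m)$-categories whose homotopy $(m+1)$-category is
strict. It follows that strictification is conservative on $(n,m)$-categories
exactly when $m\le 1$ or $n\le 2$.
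\end{abstract}

\end{frontmatter}

\section{Introduction}

Homology owes much of its use in topology to the fact that it detects
equivalences. By Whitehead's theorem, a map of spaces is a weak equivalence once
it induces an equivalence of fundamental groupoids and isomorphisms on the
homology of universal covers. These invariants are recorded by the fundamental
crossed complex, the universal strict $\omega$-groupoid receiving a map from the
space~\cite{BH81,BH91}. The theorem therefore says that the strictification of
$\infty$-groupoids is conservative. Weak higher categories also have a
strictification, left adjoint to the functor that regards a strict
$\omega$-category as a weak one. Henry conjectured that it is conservative on
$(\infty,m)$-categories for every $m$, and Henry and
Loubaton~\cite[Section~1]{HL} stated the conjecture precisely in terms of
complicial sets. In this article, we decide it for every $m$.

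Benjamin, Champin and Markakis~\cite{BCM}
present a higher category by a computad in which some generators are declared
invertible. Such a generator unfolds into a cell, a left inverse, a right
inverse, and two invertible generators of the next dimension. We observe that
one step of this unfolding is the strict form of Rezk's completeness condition.
This gives a direct construction of the strictification functor, and shows that
it sends a computad with invertible generators to a strict one with the same
generators.

Strictification can thus lose information only through the attaching maps. The
simplest one that it changes is the Eckmann--Hilton braid $\sigma$ of a $2$-cell
$\alpha\colon 1_x\to 1_x$ with itself, which becomes an identity. Let us adjoin
to $\alpha$ two invertible generators
\begin{equation}\label{eq:intro}
  e\colon \alpha\alpha\to\alpha\alpha,
  \qquad\qquad
  r\colon \sigma e\sigma^{-1}\to ee .
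\end{equation}
In the weak setting, this enlarges the automorphism group of $\alpha\alpha$ from
$\mathbb{Z}$ to a Baumslag--Solitar group. In the strict setting, $r$ has the
form $e\to ee$ and the two generators cancel. We show that this refutes the
conjecture for all $m\ge2$. Variants of the construction give counterexamples
between weak $3$-categories, and counterexamples that are equivalences up to any
prescribed dimension.

Our second result locates the failure in a single layer of the Postnikov tower.
We prove that an $(\infty,m)$-category is an iterated limit of strict
$\omega$-categories as soon as its homotopy $(m+1)$-category is strict.
Strictification is therefore conservative on such $(\infty,m)$-categories. The
hypothesis always holds for $m\le1$, so the conjecture is true for
$(\infty,1)$-categories. Together, the two results show that strictification is
conservative on $(n,m)$-categories if and only if $m\le1$ or $n\le2$.

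\subsection*{Related Work}

The strictification functor was constructed by Henry and Loubaton~\cite{HL}, and
we claim no novelty for its existence. The closest work on its conservativity is
that of Strong, who showed that it is comonadic for $m=0$~\cite{Strong0}, and
who gave an enriched construction for $m=1$ and proved conservativity in special
cases~\cite{Strong1}. To our knowledge, the conjecture was open for every
$m\ge1$. Our counterexamples also exclude comonadicity for $m\ge2$. We do not
address comonadicity for $m=1$.

The strict walking equivalence with separate left and right inverses is due to
Ozornova and Rovelli~\cite{OR}, and we rely on its contractibility, proved by
Hadzihasanovic, Loubaton, Ozornova and Rovelli~\cite{HLOR}. That braidings
obstruct strictness is classical~\cite{GPS,Simpson}. The spaces that we attach
along the braid are the usual examples showing that Whitehead's theorem needs
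local coefficients~\cite[Section~4.2]{Hatcher}. Postnikov towers and
$k$-invariants were developed for simplicial categories by Dwyer, Kan and
Smith~\cite{DKS}, and for $(\infty,m)$-categories by Harpaz, Nuiten and
Prasma~\cite{HNP}, following a proposal of Lurie. Section~\ref{sec:postnikov}
recalls their method in the form that we need. What we add to it is the
strictness of the Eilenberg--Mac Lane objects.

\subsection{Overview of the paper}

Section~\ref{sec:background} fixes our conventions on strict and weak higher
categories. In Section~\ref{sec:strictification}, we construct the
strictification functor using invertible generators and identify its right
adjoint. Section~\ref{sec:counter} contains the counterexamples. In
Section~\ref{sec:conservative}, we prove the positive result and translate both
results to complicial sets.

\section{Strict and weak higher categories}\label{sec:background}

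We first recall the two homotopy theories that strictification relates. We use
the language of $\infty$-categories~\cite{HTT}, writing $\Sp$ for the
$\infty$-category of spaces and $\tau_a\colon\Sp\to\Sp_{\le a}$ for the
truncation to $a$-types. An object of an $\infty$-category is
\emph{$0$-truncated} when all mapping spaces into it are discrete. A functor is
\emph{cartesian} when it preserves finite products.

\subsection{Strict $\omega$-categories}

Let $\wCat$ be the category of small strict $\omega$-categories. We write
composition in diagrammatic order. The \emph{suspension} $\Sigma Y$ has two
objects $0,1$, and its only non-trivial hom is $(\Sigma Y)(0,1)=Y$. The globes
and their boundaries are $D^k=\Sigma^kD^0$ and
$\partial D^k=\Sigma^k\emptyset$, where $D^0$ is terminal. A cell
$f\colon u\to v$ is \emph{reversible} when, coinductively, there are a cell
$g\colon v\to u$ and reversible cells $fg\to 1_u$ and $gf\to 1_v$. In that case
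we write $u\sim v$.

The category $\wCat$ carries the \emph{folk model structure}~\cite{LMW}. It is
combinatorial, its cofibrations are generated by the inclusions
$\partial D^k\to D^k$, and all objects are fibrant. The weak equivalences are
the maps that are surjective up to $\sim$ on objects, and on the cells between
the images of any two parallel cells. The fibrations are the maps along which
every reversible cell lifts to a reversible cell with a prescribed lift of its
source~\cite{FHM}. We denote the underlying presentable $\infty$-category by
$\Str$.

Since all objects are fibrant, the localisation $\wCat\to\Str$ is cartesian. As
in any model category, a pushout of cofibrant objects along a cofibration is a
homotopy pushout. The functor $\Sigma\colon\wCat\to\wCat_{\partial D^1/}$
preserves generating cofibrations and weak equivalences, so it is left Quillen.
Its right adjoint sends $(Y,x,y)$ to $Y(x,y)$.

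\begin{lemma}\label{lem:gaunt}
Let $Y$ be \emph{gaunt}, meaning that its reversible cells are identities. Then
$Y$ is $0$-truncated in $\Str$, and $\Map(X,Y)\simeq\wCat(X,Y)$ for every
cofibrant $X$.
\end{lemma}
\begin{proof}
The diagonal $Y\to Y\times Y$ is a fibration, as only identities need to be
lifted. The matching maps of the constant simplicial object on $Y$ are
$Y\to D^0$, the diagonal, and isomorphisms. This object is therefore Reedy
fibrant, and it computes the mapping spaces into $Y$.
\end{proof}

\subsection{Weak higher categories}

For $0\le m\le\infty$, let $\Theta_m\subseteq\wCat$ be the full subcategory of
the globular sums
$D^{i_0}\amalg_{D^{j_1}}D^{i_1}\amalg\dots\amalg_{D^{j_l}}D^{i_l}$ of dimension
at most $m$. They are cofibrant and gaunt, so $\Theta_m\to\Str$ is fully
faithful. The suspension extends to a colimit-preserving functor
$\mathcal P(\Theta_{m-1})\to\mathcal P(\Theta_m)_{\partial D^1/}$ between
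presheaves of spaces. Let
\[
  J=[3]\amalg_{[1]\amalg[1]}([0]\amalg[0])\ \in\ \mathcal P(\Theta_1)
\]
be obtained from the ordinal $[3]$ by collapsing the arrows $0\to2$ and $1\to3$.

\begin{definition}[\cite{Rezk,BSP,HaugsengTheta}]\label{def:weak}
The $\infty$-category $\Cat_{(\infty,m)}$ is the localisation of
$\mathcal P(\Theta_m)$ at the \emph{Segal maps}, from each globular sum formed
in presheaves to the corresponding representable, and at the \emph{completeness
maps} $\Sigma^kJ\to D^k$ for $0\le k<m$.
\end{definition}

\noindent
For $m\le m'$, the inclusion $\Cat_{(\infty,m)}\to\Cat_{(\infty,m')}$ is fully
faithful and preserves colimits. We will also use the description by iterated
enrichment. For a locally small $\infty$-category $V$ with finite products, let
$\Alg(V)$ be the $\infty$-category of \emph{categorical algebras} in $V$. Such
an algebra $C$ consists of a space $\Ob C$, objects $C(x,y)$ of $V$, and a
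coherent composition. Applying $\Map(1,-)$ to the homs gives a Segal space, and
$\Cat(V)\subseteq\Alg(V)$ consists of the algebras for which it is complete. We
need the following results of Gepner and Haugseng~\cite[Sections~4 and~5]{GH}.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} The functor $\Ob\colon\Alg(V)\to\Sp$ is a cartesian fibration,
  whose cartesian morphisms are the fully faithful functors. Its fibre over $O$
  consists of the algebras in $V$ for an operad that depends only on $O$. In
  particular, $\Alg$ acts on cartesian functors and their natural
  transformations, and it preserves pullbacks.
\item\label{E2} The inclusion $\Cat(V)\subseteq\Alg(V)$ has a left adjoint, the
  \emph{completion}. It preserves finite products, and it inverts exactly the
  fully faithful and essentially surjective functors.
\end{enumerate}
For finite $m$, we identify $\Cat_{(\infty,m)}$ with the iterate
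$\Cat^m(\Sp)$~\cite{HaugsengRect,HaugsengTheta}. Representables correspond to
the evident enriched categories, and $\Map(\theta,X(x,y))$ is the fibre of
$\Map(\Sigma\theta,X)\to\Map(\partial D^1,X)$ over $(x,y)$. For $n\ge m$, the
\emph{$(n,m)$-categories} are the objects of $\Cat^m(\Sp_{\le n-m})$.

A cartesian functor $\varphi\colon V\to W$ can be applied to homs and followed
by completion. Iterating this gives a cartesian functor $\varphi_*$ as on the
left below. If $V$ is an ordinary category, then
$\sCat(V)=\Alg(V)\times_{\Sp}\mathrm{Set}$ is the ordinary category of
$V$-enriched categories, and the same procedure gives the functor on the right:
\[
  \varphi_*\colon\Cat^m(V)\to\Cat^m(W),
  \qquad\qquad
  \varphi^{(m)}\colon\sCat^m(V)\to\Cat^m(W).
\]
By~\ref{E2}, we have $\psi_*\varphi_*\simeq(\psi\varphi)_*$ and
$\psi_*\varphi^{(m)}\simeq(\psi\varphi)^{(m)}$. The \emph{homotopy
$(m+a)$-category} of an $(\infty,m)$-category $X$ is $(\tau_a)_*X$.

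\section{Strictification}\label{sec:strictification}

In this section, we introduce invertible generators for strict
$\omega$-categories and use them to show that the maps of
Definition~\ref{def:weak} are inverted in $\Str$. We then describe the resulting
adjunction.

\subsection{Invertible generators}

The following definition is the strict form of the unfolding of~\cite{BCM}.

\begin{definition}\label{def:generators}
Let $u,v$ be parallel $(k-1)$-cells of a strict $\omega$-category. To attach an
\emph{ordinary generator} $u\to v$ is to take the pushout along
$\partial D^k\to D^k$. To attach an \emph{invertible generator} $f\colon u\to v$
is to attach three ordinary generators
\[
  f\colon u\to v,\qquad f^L\colon v\to u,\qquad f^R\colon v\to u,
\]
and then two invertible generators $f^Lf\to1_v$ and $ff^R\to1_u$. The
\emph{walking equivalence} $E^k$ is obtained from $\partial D^k$ by attaching an
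invertible generator between its two top-dimensional cells.
\end{definition}

\noindent
The recursion attaches $3\cdot2^j$ ordinary generators of dimension $k+j$ for
each $j\ge0$. Hence $\partial D^k\to E^k$ is a cofibration, attaching an
invertible generator is a pushout along it, and $E^{k+1}=\Sigma E^k$. Every
reversible $k$-cell of $Y$ extends to a map $E^k\to Y$, by choosing inverses and
witnesses recursively. The main theorem of~\cite{HLOR} states that $E^1\to D^0$
is a weak equivalence. By suspension, so is $E^k\to D^{k-1}$ for all $k\ge1$.

\begin{lemma}\label{lem:complete}
The pushout $[3]\amalg_{[1]\amalg[1]}([0]\amalg[0])$ formed in $\Str$ is
represented by $E^1$, and is therefore terminal.
\end{lemma}
\begin{proof}
Let $B\Nat$ be the free category on a loop $z$, and let $Z$ be obtained from it
by attaching an invertible generator $z\to1$. Then $D^0\to Z$ is a pushout of
the target inclusion $D^1\to E^2$, which is a trivial cofibration. We may thus
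replace each map $[1]\to[0]$ by the composite $[1]\to B\Nat\to Z$, and compute
the pushout in two steps.

The map $[1]\to B\Nat$ is the homotopy cobase change of $\partial D^1\to D^0$
along the cofibration $\partial D^1\to[1]$. So the first step is the homotopy
pushout of
\[
  [3]\longleftarrow\partial D^1\amalg\partial D^1\longrightarrow D^0\amalg D^0 .
\]
The left map is the inclusion of the four objects, which is a cofibration, so
this is the ordinary pushout. It is the free category with objects $u=\{1,3\}$
and $v=\{0,2\}$ on three arrows, which we name in order $f^L\colon v\to u$,
$f\colon u\to v$ and $f^R\colon v\to u$. The second step is a pushout along two
copies of the cofibration $B\Nat\to Z$. It attaches invertible generators
$f^Lf\to1_v$ and $ff^R\to1_u$, and the result is $E^1$ by definition.
\end{proof}

\subsection{The strictification functor}

\begin{proposition}\label{prop:St}
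For $0\le m\le\infty$, the inclusion $\Theta_m\to\Str$ extends uniquely to a
colimit-preserving functor $\St\colon\Cat_{(\infty,m)}\to\Str$. Its right
adjoint is given by $(N_mY)(\theta)=\Map(\theta,Y)$.
\end{proposition}
\begin{proof}
It suffices to show that the colimit-preserving extension to
$\mathcal P(\Theta_m)$ inverts the maps of Definition~\ref{def:weak}. It inverts
the Segal maps, because globular sums are iterated pushouts of cofibrant objects
along cofibrations. It inverts $J\to D^0$ by Lemma~\ref{lem:complete}. Finally,
it commutes with the suspension, since both composites
$\mathcal P(\Theta_{m-1})\to\Str_{\partial D^1/}$ preserve colimits and they
agree on representables. Hence it inverts all completeness maps.
\end{proof}

\noindent
We call $\St$ the \emph{strictification}. By uniqueness, it is compatible with
the inclusions $\Cat_{(\infty,m)}\subseteq\Cat_{(\infty,m')}$.

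Generators can be attached to an $(\infty,\infty)$-category $X$ as well, along a
map $\partial D^k\to X$. An \emph{ordinary generator} is attached by a pushout
along $\partial D^k\to D^k$. An \emph{invertible generator} is attached by a
pushout along the fold map $\partial D^k\to D^{k-1}$, which freely adjoins a
path between the two given $(k-1)$-cells.

\begin{proposition}\label{prop:generators}
Let $Y$ be a cofibrant strict $\omega$-category representing $\St X$. If $X'$ is
obtained from $X$ by attaching an ordinary or an invertible generator, then
$\St X'$ is obtained from $Y$ by attaching a generator of the same kind and
dimension, along the strictification of the attaching map.
\end{proposition}
\begin{proof}
The pushouts $\partial D^{k+1}=D^k\amalg_{\partial D^k}D^k$ show inductively
that $\St$ preserves the maps $\partial D^k\to D^k$ and the fold maps. In
$\Str$, the fold map is represented by the cofibration $\partial D^k\to E^k$.
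The claim follows, since $\St$ preserves pushouts.
\end{proof}

\subsection{Comparison with iterated enrichment}

A strict $\omega$-category is a category enriched in strict
$\omega$-categories, so that $\wCat=\sCat^m(\wCat)$. The cartesian functor
$N_0=\Map(D^0,-)\colon\wCat\to\Sp$ therefore gives a second way to regard it as
an $(\infty,m)$-category.

\begin{proposition}\label{prop:enriched}
For finite $m$, there is a natural equivalence $N_m\simeq N_0^{(m)}$.
\end{proposition}
\begin{proof}
We write $N'_m=N_0^{(m)}$ and argue by induction, the case $m=0$ being trivial.
If $u\sim v$ are objects of some $H$, then they lie in the same component of
$N_0H$, because $E^1$ is contractible. Applied to the homs of $Y$, this shows
that reversible $1$-cells of $Y$ are equivalences in $N'_mY$. So $N'_m$ sends a
weak equivalence to an essentially surjective functor. This functor is also
fully faithful, since a weak equivalence induces weak equivalences on homs.
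Hence $N'_m$ descends to $\Str$.

By Lemma~\ref{lem:gaunt}, $N_0$ sends a set to itself, so $N'_m$ restricts to
the Yoneda embedding on $\Theta_m$. Its action on mapping spaces,
$\Map(\theta,Y)\to\Map(\theta,N'_mY)$, then defines a natural map
\[
  \nu_Y\colon N_mY\to N'_mY .
\]
It is essentially surjective, as every object of $N'_mY$ is equivalent to an
object of $Y$.

By the Quillen adjunction between suspension and hom, we have
$(N_mY)(x,y)\simeq N_{m-1}(Y(x,y))$ naturally in $(Y,x,y)$. The same holds for
$N'_m$ by definition. Using naturality along the counit $\Sigma(Y(x,y))\to Y$,
we see that $\nu$ is fully faithful provided that $\nu_{\Sigma H}$ is an
equivalence on the hom from $0$ to $1$ for every $H$. These maps form a natural
transformation
\[
  N_{m-1}\Longrightarrow N'_{m-1}\simeq N_{m-1}.
\]
By the Yoneda lemma and full faithfulness of $\Theta_{m-1}\to\Str$, it is
induced by a natural endomorphism $\xi$ of the identity functor of
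$\Theta_{m-1}$. By induction on $k$ and naturality, $\xi_{D^k}$ fixes the source
and target of the top cell, so it is the identity. By naturality again,
$\xi_\theta$ fixes every cell of every $\theta$. Hence $\xi$ is the identity,
and $\nu$ is an equivalence.
\end{proof}

\section{Invertible generators attached along a braid}\label{sec:counter}

We now construct functors of $(\infty,2)$-categories that strictification
inverts, and show that they are not equivalences. They all have a single object
and a single $1$-cell up to equivalence, so we describe them through algebras
over the little squares operad $\Etwo$.

\subsection{The walking bubble}

By an \emph{$\Etwo$-algebra} we mean one in $\Sp$, with no invertibility
assumed. By~\cite[Section~6.3]{GH}, there is a fully faithful functor $B^2$ from
$\Etwo$-algebras to pointed $(\infty,2)$-categories, whose right adjoint
$\Omega^2$ sends $(X,x)$ to the space of $2$-cells $1_x\to1_x$. We write $F$ for
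the free $\Etwo$-algebra functor. The algebra $F(*)$ is the disjoint union, over
$w\in\Nat$, of the spaces of unordered configurations of $w$ points in the
plane. Its component for $w=2$ is a circle.

\begin{definition}
The \emph{braid} of a point $\alpha$ of an $\Etwo$-algebra $A$ is the
restriction $\sigma_\alpha\colon S^1\to A$ of the map $F(*)\to A$ classifying
$\alpha$ to this circle. The \emph{walking bubble}
$\Bub=D^0\amalg_{\partial D^2}D^2$ is the $(\infty,2)$-category with one object
$x$ and one ordinary generator $\alpha\colon1_x\to1_x$.
\end{definition}

\noindent
Both $\Bub$ and $B^2F(*)$ corepresent the underlying space of $\Omega^2$, so
they are equivalent. By Proposition~\ref{prop:generators}, $\St\Bub$ is the free
strict $2$-category on $\alpha$. This is the monoid $\Nat$ placed in dimension
$2$. It is gaunt, so $\St\Bub$ is $0$-truncated.

\begin{definition}
A \emph{meridian} of a space $K$ is a map $S^1\to K$ whose homotopy cofibre
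$K/S^1$ is contractible. Given a meridian and a point $\alpha$ of an
$\Etwo$-algebra $A$, we define $A[K]$ by the following pushout of
$\Etwo$-algebras:
\[
\begin{tikzcd}
  F(S^1)\ar[r,"\sigma_\alpha"]\ar[d] & A\ar[d]\\
  F(K)\ar[r] & A[K]
\end{tikzcd}
\]
\end{definition}

\noindent
By the theorems of van Kampen and Whitehead, a loop is a meridian exactly when
it induces an isomorphism on integral homology and normally generates the
fundamental group.

\begin{theorem}\label{thm:invisible}
Let $\Phi\colon\Cat_{(\infty,2)}\to\mathcal D$ be a colimit-preserving functor
such that $\Phi\Bub$ is $0$-truncated, for instance $\St$. Then $\Phi$ inverts
$B^2A\to B^2(A[K])$ for every $A$, every $\alpha$ and every meridian.
\end{theorem}
\begin{proof}
The functor $\Phi B^2$, with values in $\mathcal D_{\Phi D^0/}$, preserves
colimits. Since $A\to A[K]$ is a cobase change of $F(*)\to F(*)[K]$, we may
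assume that $A=F(*)$. Let $\Psi=\Phi B^2F\colon\Sp\to\mathcal D_{\Phi D^0/}$.
The map in question is the cobase change of $\Psi(S^1)\to\Psi(K)$ along some map
$g\colon\Psi(S^1)\to\Phi\Bub$.

As $\Psi$ preserves colimits, $g$ corresponds to a map from $S^1$ to the space
of maps $\Psi(*)\to\Phi\Bub$ under $\Phi D^0$. This space is discrete, so $g$
factors through $\Psi(S^1)\to\Psi(*)$. By pasting of pushouts, our map is a
cobase change of
\[
  \Psi(*)\longrightarrow\Psi(*)\amalg_{\Psi(S^1)}\Psi(K)\simeq\Psi(K/S^1),
\]
which is an equivalence because $K/S^1$ is contractible.
\end{proof}

To see that the algebra $A[K]$ remembers $K$, we use a grading. A
\emph{weighted} $\Etwo$-algebra is one with a map to the commutative monoid
$\Nat$, and we write $A_w$ for its fibre over $w$. If $\alpha$ has weight $1$,
then $\sigma_\alpha$ lies in $A_2$, and $A[K]$ is weighted with $K$ in weight
$2$.

\begin{lemma}\label{lem:weights}
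Let $A$ be a weighted $\Etwo$-algebra with $A_0$ contractible, let
$\alpha\in A_1$, and let $S^1\to K$ be a meridian. Then:
\begin{enumerate}[label=(\roman*)]
\item $\pi_0A\to\pi_0(A[K])$ is an isomorphism;
\item $A[K]_2\simeq A_2\amalg_{S^1}K$;
\item $A[K]_w$ is contractible whenever $A_w$ is.
\end{enumerate}
\end{lemma}
\begin{proof}
The functor $\pi_0$ to commutative monoids is a left adjoint, and it inverts
$F(S^1)\to F(K)$ since $K$ is connected. This proves~(i).

For the rest, we work in the model category of algebras in simplicial sets over
the little squares operad $\mathcal O$~\cite{BM}. Here $\mathcal O(0)$ is a
point and $\mathcal O(1)$ is contractible. Since $A_0$ is contractible, we can
represent $A$ by a cofibrant algebra built from cells of positive weight, so
that $A_0=\mathcal O(0)$. We represent the braid and the meridian by a map
$S\to A_2$ and a monomorphism $S\to K$, for a suitable simplicial model $S$ of
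the circle. The ordinary pushout then represents $A[K]$.

We use the standard filtration of a pushout along a free map,
see~\cite[Section~12]{EM} and~\cite[Section~7]{Harper}. Let $U$ be the
enveloping operad of $A$, so that $U(j)$ is the quotient of
$\coprod_i\mathcal O(i+j)\times_{\Sigma_i}A^i$ by the relations given by the
algebra structure. Let $W_j\subseteq K^j$ consist of the tuples with a
coordinate in $S$. Then $A[K]$ is the union of simplicial sets
$A=A^{(0)}\subseteq A^{(1)}\subseteq\cdots$ that fit in pushouts
\[
\begin{tikzcd}
  U(j)\times_{\Sigma_j}W_j\ar[r]\ar[d,hook] & A^{(j-1)}\ar[d,hook]\\
  U(j)\times_{\Sigma_j}K^j\ar[r] & A^{(j)}
\end{tikzcd}
\]
These squares respect weights, when $U(j)$ is weighted by the total weight of
the inputs from $A$.

In weight $2$, only $j=1$ contributes, and $U(1)_0=\mathcal O(1)$ because $A_0$
is the initial algebra. So $A[K]_2$ is the pushout of $A_2$ along
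$\mathcal O(1)\times S\to\mathcal O(1)\times K$, which proves~(ii). In weight
$w$, we have
\[
  A^{(j)}_w\big/A^{(j-1)}_w\ \cong\
  \bigl(U(j)_{w-2j}\bigr)_+\wedge_{\Sigma_j}(K/S)^{\wedge j}.
\]
The realisation of $K/S$ has a based contraction. Applying it to all $j$ factors
at once contracts the right-hand side. Hence, if $A_w$ is contractible, then so
is each $A^{(j)}_w$ by induction on $j$, and~(iii) follows.
\end{proof}

\begin{corollary}\label{cor:remember}
Suppose in addition that the weight induces an isomorphism $\pi_0A\cong\Nat$,
and that $\sigma_\alpha\colon S^1\to A_2$ is an equivalence. Then the
equivalence class of $B^2(A[K])$ determines the homotopy type of $K$.
\end{corollary}
\begin{proof}
All objects of $B^2(A[K])$ are equivalent, so we recover $A[K]$ by applying
$\Omega^2$ at any of them. Its monoid of components is $\Nat$, which has no
non-trivial automorphism, and the component indexed by $2$ is $K$.
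\end{proof}

\subsection{Examples}

Taking $K=S^1$ gives $A[K]=A$. For $A$ as in Corollary~\ref{cor:remember}, every
other space with a meridian thus yields an $(\infty,2)$-category that is not
equivalent to $B^2A$, but has the same strictification.

\begin{example}\label{ex:finite}
Let $K_1$ be the presentation complex of the Baumslag--Solitar group
$\langle\sigma,e\mid\sigma e\sigma^{-1}=e^2\rangle$. For $d\ge2$, let $K_d$ be
obtained from $S^1\vee S^d$ by attaching a $(d+1)$-cell along
\[
  \sigma\cdot e-2e\ \in\ \pi_d(S^1\vee S^d)=\mathbb Z[\sigma^{\pm1}]\,e .
\]
In both cases, collapsing the circle $\sigma$ leaves a $d$-sphere with a cell
attached by a map of degree $-1$, so $\sigma$ is a meridian. The space $K_d$ is
not a circle, since $\pi_1K_1$ is not abelian and $\pi_dK_d=\mathbb Z[1/2]$ for
$d\ge2$.

Let $C_d=B^2(F(*)[K_d])$. Adjoining a $j$-cell to the space of $2$-cells, for
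$j\ge1$, has the same universal property as attaching an invertible generator of
dimension $j+2$. So $C_d$ is presented by four generators: the object $x$, the
ordinary generator $\alpha$, and invertible generators of dimensions $d+2$ and
$d+3$. For $d=1$, the last two are those of~\eqref{eq:intro}. The functor
$\Bub\to C_d$ is inverted by $\St$, although $C_d$ is not equivalent to $\Bub$.

This functor also induces an equivalence of homotopy $(d+1)$-categories. Indeed,
$\tau_{d-1}$ inverts $S^1\to K_d$, and it induces a left adjoint on
$\Etwo$-algebras, so it inverts $F(*)\to F(*)[K_d]$. The conjecture therefore
cannot be repaired by also requiring an equivalence of homotopy $n$-categories
for some fixed $n$.
\end{example}

\begin{example}\label{ex:knots}
Let $Q$ be obtained from $F(*)$ by collapsing each component of weight at least
$3$ to a point. This is an $\Etwo$-algebra, since an operation with an input of
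weight at least $3$ has an output of weight at least $3$. It satisfies the
hypotheses of Corollary~\ref{cor:remember}. By Lemma~\ref{lem:weights}, the
component of $Q[K]$ of weight $2$ is $K$, and all the others are contractible.

Now let $K$ be the complement of a tame knot in $S^3$. A meridian in the usual
sense is a homology equivalence by Alexander duality, and it normally generates
the knot group $G$ by the Wirtinger presentation. Moreover, $K$ is
aspherical~\cite{Papa}. Hence $B^2(Q[K])$ is a $(3,2)$-category. It corresponds
to the braided monoidal groupoid with objects $\Nat$, in which the object $2$
has automorphism group $G$, the other objects have no non-trivial automorphisms,
and the braiding of $1$ with itself is the meridian. This $(3,2)$-category
determines $G$, while the functor $B^2Q\to B^2(Q[K])$ from that of the unknot is
inverted by $\St$.
\end{example}

\begin{corollary}\label{cor:negative}
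Strictification is not conservative on $(3,2)$-categories. Moreover, infinitely
many pairwise inequivalent $(3,2)$-categories have the same strictification.
\end{corollary}
\begin{proof}
Apply Example~\ref{ex:knots} to the torus knots of type $(2,2k+1)$ for $k\ge1$,
whose groups are non-abelian and pairwise non-isomorphic.
\end{proof}

\section{Conservativity}\label{sec:conservative}

We finish with the positive result. A functor $f$ is inverted by $\St$ exactly
when $\Map(f,Z)$ is an equivalence for every $Z$ in the image of $N_m$, and this
condition on $Z$ is stable under limits. We will therefore build
$(\infty,m)$-categories from strict ones by limits. Until
Section~\ref{sec:conjecture}, we assume that $m$ is finite.

\subsection{Postnikov towers}\label{sec:postnikov}

For $a\ge2$, let $\mathcal L_a$ be the $\infty$-category of maps of spaces
$T\to B$ equipped with a section, where $B$ is a $1$-type and the fibres are
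Eilenberg--Mac Lane spaces of degree $a+1$. The base and the total space define
cartesian functors
\[
  p\colon\mathcal L_a\to\Sp_{\le1},\qquad\qquad t\colon\mathcal L_a\to\Sp .
\]
The functor $p$ is a cartesian fibration, and $\pi_{a+1}$ identifies its fibre
over $B$ with the category of functors
$B\to\Ab$~\cite[Proposition~7.2.2.12]{HTT}. We first recall that the classical
$k$-invariants are natural and compatible with products.

\begin{lemma}\label{lem:kinv}
There are a cartesian functor $k_a\colon\Sp\to\mathcal L_a$ with $pk_a=\tau_1$,
and a natural pullback square whose right-hand map is the section:
\begin{equation}\label{eq:postnikov}
\begin{tikzcd}
  \tau_aS\ar[r]\ar[d] & \tau_1S\ar[d]\\
  \tau_{a-1}S\ar[r] & tk_aS
\end{tikzcd}
\end{equation}
\end{lemma}
\begin{proof}
Let $tk_aS=\tau_{a+1}(\tau_{a-1}S\amalg_{\tau_aS}\tau_1S)$. The whole square
lies over the $1$-type $\tau_1S$. Taking the fibre over a point of a $1$-type
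commutes with pushouts and with $\tau_j$ for $j\ge1$, so to identify the fibres
we may assume that $S$ is simply connected. The map $\tau_aS\to\tau_{a-1}S$ then
has a simply connected base and fibre $K(\pi_aS,a)$. By the relative Hurewicz
theorem, its cofibre is $a$-connected, and the canonical map from $\pi_a$ of the
fibre to $\pi_{a+1}$ of the cofibre is an isomorphism. Hence $tk_aS$ is a
$K(\pi_aS,a+1)$, and the square induces an equivalence on vertical fibres.
Finally, $k_a$ is cartesian because $\tau_1$ and $\pi_a$ preserve finite
products.
\end{proof}

\begin{lemma}\label{lem:limits}
Let $(\varphi_i)$ be a cospan or a tower of cartesian functors $\Sp\to\Sp$, with
limit $\varphi$. Suppose that the projections $\varphi S\to\varphi_iS$ are
bijective on $\pi_0$ for all $S$. Then
$\varphi_*X\simeq\lim_i(\varphi_i)_*X$ for every $(\infty,m)$-category $X$.
\end{lemma}
\begin{proof}
We prove this by induction on $m$, together with the claim that the projections
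$\varphi_*X\to(\varphi_i)_*X$ are bijective on $\pi_0\Map(1,-)$. For $m=0$ both
statements are assumed. For $m>0$, the inductive hypothesis applied to the homs
of $X$ shows that the projections induce equivalences of ordinary homotopy
categories, whose hom sets are given by $\pi_0\Map(1,-)$. By completeness, they
are then bijective on $\pi_0$ and on $\pi_1$ of the spaces of objects. In
particular, the additional claim holds.

The comparison functor $\varphi_*X\to\lim_i(\varphi_i)_*X$ is fully faithful by
induction, since the homs of a limit are the limits of the homs. The space of
objects of its target is the limit of a cospan or a tower of spaces whose maps
are bijective on $\pi_0$ and $\pi_1$. By the Mayer--Vietoris or the Milnor
sequence, the projections out of this limit are bijective on $\pi_0$. So the
comparison functor is also essentially surjective.
\end{proof}

\subsection{Strict Eilenberg--Mac Lane objects}

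Let $\Gpd$ be the ordinary category of small groupoids. Let $\Loc$ be the
ordinary category of pairs $(G,M)$ of a groupoid and a functor
$M\colon G\to\Ab$. A morphism $(G,M)\to(G',M')$ consists of a functor
$f\colon G\to G'$ and a natural transformation $M\Rightarrow M'f$. Strict
$\omega$-groupoids are equivalent to crossed complexes~\cite{BH81}, and we
define a cartesian functor
\[
  \kappa_a\colon\Loc\to\wCat
\]
by sending $(G,M)$ to the crossed complex with $G$ in degrees at most $1$, with
$M$ in degree $a+1$, and with trivial groups and boundary maps otherwise.

On strict $\omega$-groupoids, $N_0$ is the classifying space of the crossed
complex. Indeed, the inclusion of strict $\omega$-groupoids into $\wCat$ and the
nerve of crossed complexes are both right Quillen~\cite{AM,BH91}, and both left
adjoints preserve the point. By~\cite{BH91}, the space $N_0\kappa_a(G,M)$ thus
has fundamental groupoid $G$, and its only higher homotopy is the module $M$ in
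degree $a+1$. The projection $N_0\kappa_a(G,M)\to N_0G$ and its zero section
therefore define a cartesian functor $q$, with $tq=N_0\kappa_a$, that fits in a
square
\begin{equation}\label{eq:loc}
\begin{tikzcd}
  \Loc\ar[r,"q"]\ar[d] & \mathcal L_a\ar[d,"p"]\\
  \Gpd\ar[r,"N_0"] & \Sp_{\le1}
\end{tikzcd}
\end{equation}

\begin{definition}
A square of cartesian functors
\[
\begin{tikzcd}
  V'\ar[r]\ar[d] & W'\ar[d,"p"]\\
  V\ar[r] & W
\end{tikzcd}
\]
is \emph{admissible} when it is a pullback of $\infty$-categories, $V$ and $V'$
are ordinary categories, and $\Map(1,w)\to\Map(1,pw)$ is an equivalence for
every $w\in W'$.
\end{definition}

\noindent
The square~\eqref{eq:loc} is admissible. It is a pullback because its vertical
maps are cartesian fibrations, and $q$ preserves cartesian morphisms and is an
equivalence on fibres. The last condition holds because the terminal object of
$\mathcal L_a$ is the point with the zero group, which has a unique homomorphism
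to any abelian group.

\begin{lemma}\label{lem:admissible}
An admissible square induces an admissible square
\[
\begin{tikzcd}
  \sCat(V')\ar[r]\ar[d] & \Cat(W')\ar[d,"p_*"]\\
  \sCat(V)\ar[r] & \Cat(W)
\end{tikzcd}
\]
\end{lemma}
\begin{proof}
The square is the composite of the two squares
\[
\begin{tikzcd}
  \sCat(V')\ar[r]\ar[d] & \Alg(W')\ar[r]\ar[d] & \Cat(W')\ar[d]\\
  \sCat(V)\ar[r] & \Alg(W)\ar[r] & \Cat(W)
\end{tikzcd}
\]
and the left one is a pullback by~\ref{E1}. By~\ref{E1} and~\ref{E2}, a functor
$C\to\widehat C$ to a complete algebra is a completion exactly when it is a
cartesian morphism over a $\pi_0$-surjection of spaces. Hence $\Alg(W)$ is
equivalent to the $\infty$-category of pairs consisting of
$\widehat C\in\Cat(W)$ and a $\pi_0$-surjection $O\to\Ob\widehat C$, and
similarly for $W'$. The functor $\Alg(p)$ preserves spaces of objects and fully
faithful functors. It also preserves underlying Segal spaces by hypothesis, and
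so it preserves completeness. It therefore acts on such pairs by applying $p_*$
to $\widehat C$ and leaving the surjection unchanged. This shows that the right
square is a pullback.

Finally, $\Map(1,C)\simeq\Ob C$ for every complete algebra $C$, and we have just
seen that $p_*$ preserves this space.
\end{proof}

\begin{definition}
An $(\infty,m)$-category $X$ \emph{has a strict homotopy $(m+1)$-category} when
$(\tau_1)_*X\simeq N_mP$ for a strict $(m+1)$-category $P$ whose $(m+1)$-cells
are invertible, that is, for some $P\in\sCat^m(\Gpd)$.
\end{definition}

\begin{proposition}\label{prop:EM}
If $X$ has a strict homotopy $(m+1)$-category, then $(tk_a)_*X$ lies in the
essential image of $N_m$ for every $a\ge2$.
\end{proposition}
\begin{proof}
Applying Lemma~\ref{lem:admissible} to~\eqref{eq:loc} $m$ times gives
\[
  \sCat^m(\Loc)\simeq
  \sCat^m(\Gpd)\times_{\Cat^m(\Sp_{\le1})}\Cat^m(\mathcal L_a).
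\]
The object $(k_a)_*X$ of $\Cat^m(\mathcal L_a)$ lies over $(\tau_1)_*X$, which
is equivalent to $N_0^{(m)}P$ by Proposition~\ref{prop:enriched}. So there is
some $R\in\sCat^m(\Loc)$ with $q^{(m)}R\simeq(k_a)_*X$. Let
$Y\in\sCat^m(\wCat)=\wCat$ be obtained by applying $\kappa_a$ to the $m$-fold
homs of $R$. Using Proposition~\ref{prop:enriched} once more, we get
\[
  (tk_a)_*X\simeq(tq)^{(m)}R=(N_0\kappa_a)^{(m)}R=N_0^{(m)}Y\simeq N_mY .
  \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:positive}
Every $(\infty,m)$-category with a strict homotopy $(m+1)$-category lies in the
closure under limits of the essential image of $N_m$. A functor between two such
$(\infty,m)$-categories is an equivalence if and only if its strictification is.
\end{theorem}
\begin{proof}
Let $\mathcal Z$ be this closure, and let $X$ be as in the statement. By
hypothesis, $(\tau_1)_*X\in\mathcal Z$. Lemma~\ref{lem:limits} applies to the
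squares~\eqref{eq:postnikov} and to the Postnikov tower of spaces, and gives
\[
  (\tau_a)_*X\simeq(\tau_{a-1})_*X\times_{(tk_a)_*X}(\tau_1)_*X,
  \qquad\qquad
  X\simeq\lim_a\,(\tau_a)_*X .
\]
By Proposition~\ref{prop:EM} and induction on $a$, every $(\tau_a)_*X$ is in
$\mathcal Z$, and hence so is $X$.

Now let $f\colon X\to X'$ be a functor between objects of $\mathcal Z$ such that
$\St f$ is an equivalence. By adjunction, $\Map(f,Z)$ is an equivalence for
$Z=N_mY$, and therefore for all $Z\in\mathcal Z$. The Yoneda lemma in
$\mathcal Z$ shows that $f$ is an equivalence. The converse is clear.
\end{proof}

\begin{remark}
In the strict $\omega$-categories $P$ and $Y$ used above, all cells of dimension
greater than $m$ are strictly invertible. Theorem~\ref{thm:positive} therefore
holds, with the same proof, for the coarser strictification that also makes
these inverses strict. This is the variant considered in~\cite{Strong1} for
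$m=1$.
\end{remark}

\subsection{The conjecture}\label{sec:conjecture}

\begin{corollary}\label{cor:main}
Let $0\le m\le n\le\infty$. Strictification is conservative on
$(n,m)$-categories if and only if $m\le1$ or $n\le2$.
\end{corollary}
\begin{proof}
If $m\ge2$ and $n\ge3$, then every $(3,2)$-category is an $(n,m)$-category, and
Corollary~\ref{cor:negative} applies. In the other cases, we check the
hypothesis of Theorem~\ref{thm:positive}, using
Proposition~\ref{prop:enriched}. For a space, we let $P$ be its fundamental
groupoid. An $(\infty,1)$-category is presented by a category enriched in Kan
complexes, and we obtain $P$ by taking the fundamental groupoid of each hom. A
$(2,2)$-category is its own homotopy $3$-category, and it is presented by a
strict $2$-category~\cite{HaugsengRect}.
\end{proof}

It remains to treat the formulation of Henry and Loubaton. An \emph{$m$-marked
$\omega$-category} is a strict $\omega$-category with a set of marked cells that
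is closed under composition, and contains the identities and all cells of
dimension greater than $m$. We use the following results of~\cite{HL} on their
saturated inductive left semi-model structure.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} An object is fibrant when its marked cells are exactly those
  invertible up to marked cells. A map between fibrant objects is a fibration
  when it lifts marked cells.
\item\label{H2} The left adjoint $|-|_m$ of the stratified Street nerve, which
  sends simplices to orientals, is left Quillen for the model structure of
  saturated $m$-complicial sets.
\item\label{H3} For $m\le m'$, the inclusion of $m$-marked into $m'$-marked
  $\omega$-categories is left Quillen.
\item\label{H4} Marking only the identities is a Quillen equivalence from the
  folk model structure to a left Bousfield localisation of $\infty$-marked
  $\omega$-categories.
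\end{enumerate}
Their conjecture states that $|-|_m$ reflects weak equivalences.

\begin{corollary}\label{cor:HL}
For $0\le m\le\infty$, the functor $|-|_m$ reflects weak equivalences if and
only if $m\le1$.
\end{corollary}
\begin{proof}
For $m\le1$, saturated $m$-complicial sets are Kan complexes or
quasi-categories, and they present $\Cat_{(\infty,m)}$~\cite{Verity}.
By~\ref{H2}--\ref{H4}, there is a colimit-preserving functor
$\Phi\colon\Cat_{(\infty,m)}\to\Str$ that factors through the derived functor of
$|-|_m$. For $m=0$, it preserves the point, so it is $\St$. For $m=1$, the
projections of the orientals onto the ordinals give maps $\Phi[k]\to[k]$,
natural in $[k]\in\Theta_1$. They are equivalences for $k\le1$, and hence for
all $k$, because both sides invert the Segal maps. So again $\Phi\simeq\St$ by
Proposition~\ref{prop:St}. As $\St$ is conservative, $|-|_m$ reflects weak
equivalences.

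For $m=2$, saturated $2$-complicial sets present $\Cat_{(\infty,2)}$ through the
rigidification of scaled simplicial sets~\cite{GHL}. Rigidification sends
$\partial\Delta^2\to\Delta^2$, with the triangle not thin, to the attachment of
an ordinary $2$-dimensional generator. So $\Delta^2/\partial\Delta^2$ presents
$\Bub$. Its image under $|-|_2$ is the monoid $\Nat$ in dimension $2$, with only
the identities marked. By~\ref{H1}, this object is fibrant and its diagonal is a
fibration, so it is $0$-truncated as in Lemma~\ref{lem:gaunt}.
Theorem~\ref{thm:invisible} therefore applies to the derived functor of $|-|_2$.
If $f$ is a map of stratified sets presenting $\Bub\to C_1$, then $|f|_2$ is a
weak equivalence and $f$ is not.

Finally, let $m>2$. We may choose $f$ so that all simplices of dimension greater
than $2$ in its source and target are thin. Then $|f|_m$ is the image of $|f|_2$
under the left Quillen functor of~\ref{H3}, so it is a weak equivalence. The
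$2$-complicial model structure is a localisation of the $m$-complicial one, so
$f$ is not a weak equivalence in the latter either.
\end{proof}

\end{document}
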